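\documentclass[reqno,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amscd}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\bP{\mathbb P}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cI{\mathcal I}
\def\cJ{\mathcal J}
\def\cK{\mathcal K}
\def\cN{\mathcal N}
\def\cS{\mathcal S}
\def\cU{\mathcal U}
\def\sR{\mathsf R}
\let\e\varepsilon
\DeclareMathOperator\dist{dist}

\begin{document}

\title[Large deviations and Wasserstein gradient flows: counterexamples]{From large deviations to the Wasserstein gradient flow: counterexamples with interacting Brownian particles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The large deviations of independent Brownian particles are governed by the Wasserstein gradient flow of the entropy. The same is expected of Brownian particles with short-range interaction, with the free energy in place of the entropy. We prove that this expectation is false in dimension two and higher.

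For a $C^1$-dense set of smooth, non-negative pair potentials of finite range, at every temperature and activity, the predicted large-deviations upper bound fails on every time interval, and the hydrodynamic limit fails for initial laws of bounded specific entropy. For identical hard spheres on $S^2$ and $S^2\times S^1$, and for hard spheres of arbitrarily small polydispersity on the flat three-torus, diffusion can be blocked forever at subexponential cost. In all cases a vanishing fraction of the particles forms a wall that withstands a macroscopic pressure difference.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{From independent to interacting particles}

Brownian particles that interact over distances comparable to their spacing are the standard model of a colloidal suspension~\cite{Spohn91}. On large scales their density is expected to solve
\begin{equation}
\label{eq:pde}
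\partial_t\rho=\Delta P(\rho),
\end{equation}
where $P$ is the equilibrium pressure. Varadhan proved this for repulsive potentials in one dimension~\cite{Varadhan91}. Uchiyama extended the result to higher dimensions under an additional a priori bound on the local density~\cite{Uchiyama00}; see~\cite{FLR20} for a review.

For independent particles, Adams, Dirr, Peletier and Zimmer~\cite{ADPZ11} found that the particles also determine a variational structure for the equation. The large deviations of one short time step reproduce the functional by which Jordan, Kinderlehrer and Otto~\cite{JKO98} defined the Wasserstein gradient flow. The authors of~\cite{ADPZ11} proposed that this is an instance of a general principle, and asked whether it extends to interacting particles.

Much evidence supports the principle. It holds for independent particles in any dimension~\cite{DLR13,EMR15}, for mean-field interaction~\cite{DG87}, for hard rods on the line~\cite{GNP19}, and, with other mobilities, for several lattice models~\cite{DV89,KOV89,Fathi16}. It has been given a general form in~\cite{ADPZ13,MPR14}, and it is the starting point of macroscopic fluctuation theory~\cite{BDGJL15}. In this paper we show that it fails for short-range interaction in dimension $d\ge2$.

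\subsection*{Large-deviations upper bounds}

Consider a system of linear size $L$ that starts in equilibrium, and let $\rho^L_t$ be its empirical measure under diffusive scaling. A functional $\cI_T$ is a \emph{large-deviations upper bound} if
\begin{equation}
\label{eq:upper}
\limsup_{L\to\infty}L^{-d}\log\bP\bigl((\rho^L_t)_{0\le t\le T}\in\cC\bigr)\le-\inf_{\cC}\cI_T
\end{equation}
for every closed set $\cC$ of paths. To disprove~\eqref{eq:upper} we need a behaviour that is more likely than $\cI_T$ allows.

\subsection*{The gradient-flow prediction}

The principle predicts that
\begin{equation}
\label{def:I}
\cI_T(\rho)=\frac12F(\rho_0)+\frac12F(\rho_T)+\frac14\int_0^T\bigl(|\dot\rho_t|^2+\cS(\rho_t)\bigr)\,dt .
\end{equation}
Here $F$ is the free energy, $|\dot\rho_t|$ is the Wasserstein speed, and $\cS(\rho)=\int|\nabla P(\rho)|^2/\rho$ is the squared Wasserstein slope of $F$. According to~\eqref{def:I}, a pressure difference can only be maintained at a cost that grows linearly in time, and a jump in the pressure cannot be maintained at all.

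\subsection*{Breaking the connection}

Our results concern both horizontal arrows of the following diagram.
\[
\begin{CD}
\text{decay rate of probabilities} @>\text{predicted: equal}>\text{this paper: different}> \text{gradient-flow functional }\cI_T\\
@A{L\to\infty}AA @VV\text{minimal paths}V\\
\text{interacting Brownian particles} @>\text{continuum limit}>\text{this paper: unstable}> \text{equation~\eqref{eq:pde}}
\end{CD}
\]
We show that the particles can maintain a pressure difference after paying once. A vanishing fraction of them assembles into a wall, which the others cannot cross or push aside. For smooth potentials the wall is a membrane under tension. It has probability $e^{-O(L^d)}$ and outlives every hydrodynamic time scale. For hard spheres it is a jammed packing. It has probability $e^{-o(L^d)}$ and lasts forever.

Two consequences stand out. An arbitrarily weak smooth interaction is enough to destroy the large-deviations structure found in~\cite{ADPZ11}. And for hard spheres, two initial laws with the same profile and vanishing relative entropy per particle need not both follow the diffusion equation. Such a change of initial law is invisible to the entropy methods of~\cite{GPV88,Yau91}.

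\medskip

Sections~\ref{sec:models} and~\ref{sec:gf} describe the particle systems and the gradient flow. The results are stated in Section~\ref{sec:central} and compared with earlier work in Section~\ref{sec:discussion}. Section~\ref{sec:outline} reduces them to three constructions, which are completed in Sections~\ref{sec:membrane}--\ref{sec:torus}.

Throughout, $c$ and $C$ denote positive constants that do not depend on $L$, and $L$ is large. Finite measures carry the bounded-Lipschitz metric, and paths the corresponding uniform metric.

\section{Microscopic models and equilibrium measures}
\label{sec:models}

We measure lengths in microscopic units. For particles $X_1,\dots,X_N$ in a space of dimension $d$ and linear size $L$, we set
\[
\rho^L_t:=L^{-d}\sum_{i=1}^N\delta_{X_i(L^2t)/L}.
\]

\subsection{Smooth potentials}

On the torus $\T_L^d=(\R/L\Z)^d$ let
\[
dX_i=-\sum_{j\ne i}\nabla V(X_i-X_j)\,dt+\sqrt2\,dB_i ,\qquad H(x):=\sum_{i<j}V(x_i-x_j).
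\]
The process is reversible for the Gibbs measure $\pi_L$ with activity $z>0$, which has density $\Xi_L^{-1}z^Ne^{-H}/N!$ on the set of $N$-particle configurations. We write $\bP_\nu$ for the law of the process with initial law $\nu$.

We call a smooth radial potential $V$ \emph{admissible} if, for a suitable unit of length,
\begin{enumerate}
\item[(V1)] there is $r_0>\sqrt d+1$ such that $V>0$ for $|x|<r_0$, $V=0$ for $|x|\ge r_0$, and $V$ is non-increasing in $|x|$ near $|x|=r_0$;
\item[(V2)] $V(x)=\mathrm{const}+\frac\gamma2|x|^2$ near $|x|=1$, with $\gamma>0$, and $V$ is constant near $|x|=\sqrt j$ for each $j=0,2,3,4,\dots$
\end{enumerate}
Such potentials exist, and they are bounded, non-negative, superstable and of finite range. Positive multiples of admissible potentials are admissible, so there is no restriction on the temperature.

Admissible potentials are also $C^1$-dense among the non-negative radial $C^1$ potentials of compact support. Given such a potential, smooth it, flatten it near the origin, and add a small multiple of an admissible potential whose unit of length exceeds its range.

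\subsection{Hard spheres}

Spheres with centres $X_i$ and diameters $D_i$ obey the constraint $\dist(X_i,X_j)\ge\frac12(D_i+D_j)$. A \emph{motion} is a continuous path of centres that respects the constraint, with the diameters fixed. The Brownian dynamics, in which independent Brownian motions are normally reflected at contact, produces such motions.

Let $\lambda$ be a probability measure on the diameters. It is a Dirac mass if the spheres are identical. A \emph{local Gibbs measure} is the law of the Poisson process with intensity $z(x)\,dx\,\lambda(dD)$, conditioned on the constraint. We assume $0<z_-\le z(x)\le z_+$, with $z_\pm$ independent of $L$. For constant $z$ this is the reversible measure, again denoted by $\pi_L$.

\section{Gradient flows}
\label{sec:gf}

Let $f$ be the free energy per unit volume, normalized so that $F(\rho)=\int f(\rho)\ge0$ is the static rate functional of $\pi_L$. The pressure is given by $P'(r)=rf''(r)$ and $P(0)=0$. Equation~\eqref{eq:pde} then reads $\partial_t\rho=\operatorname{div}(\rho\nabla f'(\rho))$, which is formally the Wasserstein gradient flow of $F$~\cite{AGS05}. We define
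\[
\cS(\rho):=\int\frac{|\nabla P(\rho)|^2}{\rho}
\]
if $\rho$ has a density with $P(\rho)\in W^{1,1}$, and $\cS(\rho):=\infty$ otherwise.

By the chain rule one expects $\cI_T(\rho)\ge F(\rho_0)$, with equality exactly for solutions of~\eqref{eq:pde}. For a short time $T=h$, the leading terms of $\cI_h(\rho)-F(\rho_0)$ along a geodesic are
\[
\frac1{4h}W_2(\rho_0,\rho_h)^2+\frac12F(\rho_h)-\frac12F(\rho_0),
\]
which is the expansion obtained in~\cite{ADPZ11} for independent particles.

Our counterexamples do not depend on the precise form of $F$ and $P$. We use only that $F\ge0$ and that
\begin{equation}
\label{ass:P}
P\text{ is non-decreasing},\qquad P(0+)=0,\qquad P(r)\ge cr .
\end{equation}
The thermodynamic pressure has these properties~\cite{Ruelle69}. When we say that~\eqref{eq:upper} fails, we mean that it fails for the functional~\eqref{def:I} built from \emph{any} such pair $F$, $P$.

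\section{The central statements}
\label{sec:central}

We begin with smooth potentials. Let $\T^d=\T_1^d$ and $Q:=(0,\frac12)^2\times\T^{d-2}$. For $\rho_*>0$ let $\cK$ be the set of measures $\rho$ on $\T^d$, of mass at most $2z$, such that
\[
\rho=0\ \text{ on }\Phi(Q),\qquad \rho\ge\rho_*\,dx\ \text{ outside }\Phi(Q)
\]
for some map $\Phi=\mathrm{id}+\phi$, where $\phi\colon\T^d\to\R^d$ is $\frac12$-Lipschitz. Every such $\Phi$ is a bi-Lipschitz homeomorphism, and $\cK$ is compact by the Arzel\`a--Ascoli theorem. A profile in $\cK$ contains a region of vacuum with a sharp boundary.

\begin{theorem}[\textbf{Smooth potentials}]
\label{th:smooth}
Let $d\ge2$, let $V$ be admissible, let $z>0$, and let $L$ run through the even integers. There exist $c,C,\rho_*>0$ and probability measures $\nu_L\le e^{CL^d}\pi_L$ such that for every $\theta>0$
\begin{equation}
\label{eq:persist}
\bP_{\nu_L}\Bigl(\dist(\rho^L_t,\cK)\le\theta\ \text{ for all }0\le t\le e^{c\sqrt L}\Bigr)\longrightarrow1 .
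\end{equation}
Consequently:
\begin{enumerate}
\item The upper bound~\eqref{eq:upper} fails for every $T>0$.
\item The relative entropy of $\nu_L$ with respect to $\pi_L$ is $O(L^d)$, but every limit path of $\rho^L$ under $\bP_{\nu_L}$ has $\cS(\rho_t)=\infty$ for all $t$. In particular it is not a solution of~\eqref{eq:pde} with finite dissipation.
\end{enumerate}
\end{theorem}

For hard spheres the cost of the wall is negligible. Let $S^2_L$ be the round sphere of radius $L$. When it is multiplied by a circle, the words `equator', `great circle' and `hemisphere' refer to the products of these sets with the circle.

\begin{theorem}[\textbf{Identical hard spheres}]
\label{th:identical}
Let $d\in\{2,3\}$. For every large odd $n$ there are a radius $L=n/2\pi+o(1)$ and a diameter $D=1-o(1)$ with the following property. Consider spheres of diameter $D$ in $S^2_L$ if $d=2$, and in $S^2_L\times\R/n\Z$ if $d=3$. Let $\cN$ be the set of points within distance $5$ of the equator. There is an event $\cJ$, determined by the spheres centred in $\cN$, such that:
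\begin{enumerate}
\item (Cost) Under every local Gibbs measure, and conditionally on the spheres centred outside $\cN$, the probability of $\cJ$ is at least $\exp(-CL^{d-1}\log L)$.
\item (Confinement) Along every motion that starts in $\cJ$ there is, at each time, a great circle that separates the centres initially north of $\cN$ from those initially south of $\cN$.
\end{enumerate}
\end{theorem}

In flat space we need a small spread of diameters. In return we can freeze an arbitrary profile. We call the first two coordinates of $\T_L^3$ \emph{horizontal}.

\begin{theorem}[\textbf{Nearly identical hard spheres}]
\label{th:flat}
Let $\lambda$ have bounded support in $[0.8,\infty)$, and let it dominate a positive multiple of Lebesgue measure on some neighbourhood of $1$. For every large $L$ there are a set $\cN\subset\T_L^3$ of volume $O(L^{5/2})$, containing $O(L^{5/2})$ centres in any configuration, and an event $\cJ$, determined by the spheres centred in $\cN$, such that:
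\begin{enumerate}
\item (Cost) Under every local Gibbs measure, and conditionally on the spheres centred outside $\cN$, the probability of $\cJ$ is at least $\exp(-CL^{5/2}\log L)$.
\item (Confinement) Along every motion that starts in $\cJ$, the horizontal displacements of any two spheres differ by at most $C\sqrt L$ at all times.
\end{enumerate}
\end{theorem}

The neighbourhood and the multiple may be arbitrarily small. Thus $\lambda$ can be as close to $\delta_1$ as we like, both in total variation and in the size of its support.

\begin{corollary}
\label{cor:hard}
Consider the Brownian dynamics of hard spheres.
\begin{enumerate}
\item In the setting of either theorem, for every local Gibbs measure $\nu$ there is a probability measure $\nu'\le e^{o(L^d)}\nu$ that is concentrated on $\cJ$ and has the same law outside $\cN$.
\item In the setting of Theorem~\ref{th:identical}, the upper bound~\eqref{eq:upper} fails for all large $T$, at every activity.
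\item In the setting of Theorem~\ref{th:flat}, let $\bar\rho^L_t$ be the horizontal marginal of $\rho^L_t$. For every measure $\sigma$ on $\T^2$ and all $\theta,T>0$,
\[
\bP_{\pi_L}\bigl(\dist(\bar\rho^L_t,\sigma)<2\theta\ \text{ for all }t\le T\bigr)\ge e^{-o(L^3)}\,\pi_L\bigl(\dist(\bar\rho^L_0,\sigma)<\theta\bigr).
\]
\end{enumerate}
\end{corollary}

By the last statement, keeping a horizontal profile for all macroscopic times costs no more than observing it once.

\section{Discussion}
\label{sec:discussion}

\emph{The step that fails.}
The drift of $\int\varphi\,d\rho^L_t$ is, to leading order, the pairing of $\nabla^2\varphi$ with the microscopic stress tensor. A derivation of~\eqref{eq:pde} or~\eqref{eq:upper} replaces this tensor by $P(\rho)$ times the identity. Local equilibrium describes the surroundings of a typical particle, so the replacement requires that atypical particles carry no macroscopic stress. Our walls contain $o(L^d)$ particles and carry a stress that balances the pressure of all the others. An a priori bound such as the one assumed in~\cite{Uchiyama00} is therefore more than a technical convenience. For general non-negative potentials, the conclusion does not follow from an entropy bound alone.

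\smallskip
\emph{What is not contradicted.}
We do not disprove the hydrodynamic limit for exact local Gibbs initial data, under which walls are unlikely. Nor do we disprove the short-time expansion of Section~\ref{sec:gf} to the order computed in~\cite{ADPZ11}, since the term $\cS$ enters at the next order. What fails is the passage from that expansion to the evolution and to the probabilities of paths.

\smallskip
\emph{Other anomalies.}
Predicted rate functionals are known to fail for Kac's model, where energy concentrates on few particles~\cite{Heydecker23}. For the KMP model Heydecker has found pathological paths of finite cost; see the account in~\cite{GS26}. Blocked configurations also obstruct the hydrodynamics of kinetically constrained lattice gases~\cite{GLT09,Shapira23}, where they are caused by vanishing jump rates. The system of Theorem~\ref{th:smooth} is a uniformly elliptic diffusion with smooth coefficients. To our knowledge no counterexample was known for it, or for Brownian hard spheres.

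\smallskip
\emph{The origin of the walls.}
The clustering of particles with bounded repulsion is familiar in soft-matter physics~\cite{Likos01}, and the stability of networks under tension is a classical theme of rigidity theory~\cite{Connelly82}.

Packings of vanishing density in which no \emph{single} disc can move go back to B\"or\"oczky~\cite{Boroczky64}. Related packings on the sphere were studied by Fejes T\'oth~\cite{FejesToth85}, and Kahle~\cite{Kahle12} observed their relevance for the Metropolis algorithm. Dennis and Corwin~\cite{DennisCorwin22} constructed sparse packings that also resist collective motions. From these works we take the idea that a free surface can be held by a slightly curved chain under compression. The ring in Section~\ref{sec:sphere} is simple enough that it may well appear in that literature. Lemma~\ref{lem:trap} is a quantitative form of the standard criterion for jamming~\cite{Connelly88}.

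For large deviations we need in addition that the packing is impermeable and that it stays jammed with gaps of polynomial size. The second property is what makes its cost subexponential.

\smallskip
\emph{Future work.}
We have not been able to treat identical spheres on a flat torus. A chain of spheres under compression stays in place only if it is curved, and we obtain the curvature either from the ambient space or from the spread of diameters. Theorem~\ref{th:smooth} uses a range of distances at which the force is attractive, so it says nothing about monotone potentials. Finally, we do not identify the true rate functional. Our results indicate that it has to record the stress stored in walls as well as the density.

\section{Outline of the arguments}
\label{sec:outline}

\subsection{Membranes under tension}
\label{subsec:membranes}

Let $L=2s$ and
\[
G:=\bigl\{p\in(\Z/L\Z)^d:\ p_1\in\{0,s\}\text{ or }p_2\in\{0,s\}\bigr\},
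\]
with an edge $p\sim q$ whenever $|p-q|=1$. This graph lies in four hyperplanes, and the boundary of $LQ$ is contained in their union. At each $p\in G$ we place a cluster of $k:=\lceil\kappa\sqrt L\rceil$ particles, where the constant $\kappa$ is chosen in Section~\ref{sec:membrane}. We write their positions as
\[
Y_{p\alpha}=p+u_{p\alpha},\qquad \alpha=1,\dots,k .
\]
These $M:=k|G|=O(L^{d-1/2})$ particles are the \emph{membrane}. The remaining $m$ particles are the \emph{gas}.

For small $\delta>0$, depending only on $V$ and $d$, consider the convex set
\[
\cU_\delta:=\bigl\{u:\ |u_{p\alpha}-u_{q\alpha'}|<\delta\ \text{ for all }p\sim q\text{ and all }\alpha,\alpha'\bigr\}.
\]
The graph distance in $G$ is at most $C_0|p-q|$. For $u\in\cU_\delta$ we therefore have $|u_{p\alpha}-u_{q\alpha'}|\le C_0\delta|p-q|$ if $p\ne q$, and $|u_{p\alpha}-u_{p\alpha'}|\le2\delta$. By (V2), only neighbouring clusters exert forces on each other. Since $\sum_{q\sim p}(q-p)=0$ for each $p$, the terms linear in $u$ cancel, and the energy of the membrane equals a constant plus $\frac12\langle u,Au\rangle$, where
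\begin{equation}
\label{def:A}
\langle u,Au\rangle:=\gamma\sum_{p\sim q}\sum_{\alpha,\alpha'}|u_{p\alpha}-u_{q\alpha'}|^2 .
\end{equation}

Extend $p\mapsto u_{p1}$ to the torus, componentwise, by
\[
\tilde u^i(x):=\min_{p\in G}\bigl(u^i_{p1}+C_0\delta|x-p|\bigr).
\]
For small $\delta$ the function $\tilde u$ is $\frac12$-Lipschitz, so $\Phi_u:=\mathrm{id}+\tilde u$ is a homeomorphism. It depends continuously on $u$. The gas will live in
\[
\Omega_u:=\bigl\{x\notin\Phi_u(LQ):\ |x-Y_{p1}|>\sqrt d\ \text{ for all }p\in G\bigr\}.
\]
Each point of the boundary of $\Phi_u(LQ)$ is within $\frac34\sqrt{d-1}$ of some $Y_{p1}$. Hence, if $x$ and $u$ vary continuously, $x$ can enter or leave $\Omega_u$ only through one of the spheres $|x-Y_{p1}|=\sqrt d$.

Let $\cA$ be the set of configurations in which the first $M$ particles form a membrane with $u\in\cU_\delta$ and the others lie in $\Omega_u$. Let $\hat\nu$ be the probability measure on $\cA$ with density
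\[
Z^{-1}\frac{z^m}{m!}\,e^{-H},\qquad m=0,1,2,\dots
\]
Put $b:=\lceil2r_0\rceil+1$, $\ell:=\lfloor\sqrt L\rfloor$ and $\zeta:=z/(1+z)$. Let $\cB\subset\cA$ be the set on which at least one of the following holds:
\begin{enumerate}
\item[(B1)] $u\notin\cU_{\delta/2}$;
\item[(B2)] a gas particle is within distance $\sqrt d+\frac12$ of some $Y_{p1}$;
\item[(B3)] $m>2zL^d$;
\item[(B4)] some cube of side $\ell b$ with integer corners, at distance more than $r_0$ from the membrane particles and from $\Phi_u(LQ)$, contains fewer than $\frac12\zeta\ell^d$ gas particles.
\end{enumerate}

Theorem~\ref{th:smooth} rests on the next two lemmas. The first is proved in Section~\ref{sec:membrane} and the second in the appendix.

\begin{lemma}
\label{lem:membrane}
If $\kappa$ is large enough, then $\hat\nu(\cB)\le e^{-c\sqrt L}$.
\end{lemma}

\begin{lemma}
\label{lem:slope}
Under~\eqref{ass:P}, $\inf\{\cS(\rho):\dist(\rho,\cK)\le\theta\}\to\infty$ as $\theta\to0$.
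\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:smooth}]
Let $\nu_L$ be $\hat\nu$ conditioned on $m\le2zL^d$. Then $\nu_L\le2\hat\nu$, and on the support of $\nu_L$
\[
\frac{d\nu_L}{d\pi_L}\le\frac{2\,\Xi_L}{Z}\,\frac{(m+M)!}{m!\,z^M}.
\]
Since $V\ge0$ we have $\Xi_L\le e^{zL^d}$. The last factor is $e^{O(M\log L)}$. Keeping in $Z$ only the configurations with $m=0$ and $|u_{p\alpha}|<\delta/2$ gives $Z\ge c^Me^{-Ck^2|G|}\ge e^{-CL^d}$. Thus $\nu_L\le e^{CL^d}\pi_L$.

For each particle number the dynamics preserves $e^{-H}dx$, and $\hat\nu$ is a multiple of the restriction of this measure to $\cA$. It follows that at any fixed time the configuration is in $\cB$ with $\bP_{\nu_L}$-probability at most $2\hat\nu(\cB)$.

Divide the microscopic time interval $[0,L^2e^{c'\sqrt L}]$ into steps of length $L^{-2d}$. The drift is $O(L^d)$, so in a given step no particle moves by more than $\delta/8$, except with probability $e^{-L}$. For small $c'$, a union bound shows that with probability tending to one there is no such large move, and the configuration is never in $\cB$ at the beginning of a step. A configuration in $\cA\setminus\cB$ cannot leave $\cA$ by moves of size $\delta/8$, because (B1) and (B2) fail. By induction, the configuration is in $\cA\setminus\cB$ at the beginning of every step.

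Now take any sequence of configurations in $\cA\setminus\cB$ with $L\to\infty$. Along a subsequence, the rescaled maps $\Phi_u$ converge uniformly to some $\Phi$ and the empirical measures converge to some $\rho$. The membrane has vanishing mass, so $\rho$ vanishes on $\Phi(Q)$ and has mass at most $2z$. The membrane converges to a Lebesgue null set. Since (B4) fails, $\rho\ge\rho_*\,dx$ outside $\Phi(Q)$, with $\rho_*:=\zeta/2b^d$. Hence $\rho\in\cK$, and~\eqref{eq:persist} follows.

Let $\cC_\theta$ be the closed set of paths that stay within distance $\theta$ of $\cK$ on $[0,T]$. By~\eqref{eq:persist}, its $\bP_{\pi_L}$-probability is at least $\frac12e^{-CL^d}$ for large $L$, where $C$ depends on neither $\theta$ nor $T$. By Lemma~\ref{lem:slope}, $\inf_{\cC_\theta}\cI_T\to\infty$ as $\theta\to0$. This proves the first consequence. The second holds because limit paths take values in $\cK$, where $\cS=\infty$ by the same lemma.
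\end{proof}

\subsection{Walls under compression}

A \emph{packing} is a finite family of non-overlapping spheres with centres $X_p^*$ and diameters $D_p^*\in[\frac12,2]$, in one of the spaces of Theorems~\ref{th:identical} and~\ref{th:flat}. A \emph{contact} is a pair $e$ of spheres that touch.

For a family $u=(u_p)$ of tangent vectors at the centres, let $(\sR u)_e$ be the derivative of the length of $e$ in the direction $u$. Then $(\sR^{\mathsf T}\omega)_p$ is the total force on sphere $p$ when each contact $e$ pushes with force $\omega_e$. By an \emph{isometry} we mean a rotation of the spherical factor combined with a translation of the flat factors, and we call $u$ \emph{trivial} if it is an infinitesimal isometry. All norms $\|\cdot\|$ in this subsection are Euclidean.

We say that the packing is \emph{$(K,w)$-jammed} if it has at most $K$ spheres and $K$ contacts, and
\begin{enumerate}
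\item[(J1)] (Rigidity) every $u$ is within distance $K\|\sR u\|$ of a trivial field;
\item[(J2)] (Positive stress) there are forces $\omega_e\in[w,1]$ with $\|\sR^{\mathsf T}\omega\|\le w/2K$.
\end{enumerate}
The \emph{deviation} of a family of centres $(X_p)$ is the minimum of $\bigl(\sum_p\dist(gX_p,X_p^*)^2\bigr)^{1/2}$ over isometries $g$.

\begin{lemma}
\label{lem:trap}
Let the packing be $(K,w)$-jammed, with $K$ larger than an absolute constant, and put $\varrho:=w/K^3$. If spheres of diameters $D_p\ge D_p^*-\varrho^2$ start with deviation less than $\varrho$, then their deviation remains less than $\varrho$ along every motion.
\end{lemma}

The proof is in the appendix. The two packings that we need are constructed in Sections~\ref{sec:sphere} and~\ref{sec:torus}. In both, $K$ and $1/w$ are at most $L^C$.

\begin{lemma}
\label{lem:sphere}
For large odd $n$ there is $L=n/2\pi+o(1)$ such that the space of Theorem~\ref{th:identical} contains a $(K,w)$-jammed packing of $O(L^{d-1})$ spheres of diameter one. Its centres are within distance $1$ of the equator, and each point of the equator is within distance $3/4$ of a centre.
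\end{lemma}

\begin{lemma}
\label{lem:torus}
Let $I$ be a neighbourhood of $1$. For large $L$, the torus $\T_L^3$ contains a $(K,w)$-jammed packing of $O(L^{5/2})$ spheres with diameters in $I$, and a union $\Pi$ of $O(\sqrt L)$ vertical planes that cuts it into prisms of width $O(\sqrt L)$. The centres are within distance $2$ of $\Pi$, and each point of $\Pi$ is within distance $0.88$ of a centre.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{th:identical} and~\ref{th:flat}]
Put $\eta:=\varrho^2/4\ge L^{-C}$. In the first case take $D:=1-2\eta$. In the second case choose $I$ well inside the neighbourhood on which $\lambda$ has a density bounded below. Let $\cN$ be the set of points within distance $3+\max\operatorname{supp}\lambda$ of $\Pi$.

Let $\cJ$ be the event that the spheres centred in $\cN$ consist of exactly one sphere for each $p$, with centre within $\eta$ of $X_p^*$ and diameter in $[D_p^*-4\eta,D_p^*-2\eta]$. Such spheres overlap neither each other nor any sphere centred outside $\cN$. Therefore the conditional probability of $\cJ$ is at least its probability under the unconditioned Poisson process. If the packing has $M$ spheres, this is at least
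\[
e^{-z_+|\cN|}\bigl(c\,z_-\eta^{d+1}\bigr)^M ,
\]
which gives the two cost estimates.

On $\cJ$ the initial deviation is at most $\eta\sqrt K<\varrho$. By Lemma~\ref{lem:trap}, at all times the wall is within $\varrho=o(1)$ of an isometric image of the packing. The isometry is determined up to $O(\varrho)$, so it can be followed in time. It carries along the equator, or the planes $\Pi$.

In the first case every other centre stays at distance $1-o(1)>3/4$ from the centres of the wall. In the second case it stays at distance at least $0.9-o(1)>0.88$ from them, if $I$ is small. So no other centre ever crosses the moving equator or the moving planes. This gives the two confinement statements.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hard}]
For the first part, draw the spheres outside $\cN$ according to $\nu$, and draw those in $\cN$ from their conditional law given these spheres and $\cJ$.

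For the second part we identify the rescaled circle with $\R/2\pi\Z$. If $m_0>0$ is small, then with probability at least $e^{-CL^d}$ there is no centre north of $\cN$ and there are at least $m_0L^d$ centres south of $\cN$. By Theorem~\ref{th:identical} we may require $\cJ$ as well, at negligible cost. Then, at all times, $\rho^L_t$ belongs to the closed set of measures whose mass lies in $[m_0,C]$ and that give mass at most $\theta$ to some open hemisphere.

For small $\theta$, the functional $\cS$ is bounded below on this set by some $c>0$. Otherwise there would be densities $\rho_j$ in these sets, with $\theta_j\to0$, such that $\|\nabla P(\rho_j)\|_{L^1}\le C\cS(\rho_j)^{1/2}\to0$. Since $\rho_j$ tends to zero in measure on a hemisphere, the Poincar\'e inequality would give $P(\rho_j)\to0$ in $L^1$. This contradicts $P(r)\ge cr$ and the lower bound on the mass. Hence~\eqref{eq:upper} would bound the probability by $e^{-(cT/4-o(1))L^d}$, which is false for large $T$.

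For the third part, note that the spheres in $\cN$ contribute $o(1)$ to $\bar\rho^L_0$. By the cost estimate we may therefore impose $\cJ$, at the price of a factor $e^{-o(L^3)}$ and an error $o(1)$ in the profile. On $\cJ$, every horizontal displacement is within $C\sqrt L$ of the mean displacement. The reflections cancel in the mean, which is a Brownian motion with variance $2t/N$ in each coordinate. Up to time $TL^2$ it is $o(L)$ with probability tending to one, since $N\to\infty$ on $\cJ$.
\end{proof}

\section{The membrane}
\label{sec:membrane}

In this section we prove Lemma~\ref{lem:membrane}. The idea is that the gas pushes on each cluster with a bounded force, while neighbouring clusters are joined by springs of strength $\gamma k^2\ge\gamma\kappa^2L$.

\subsection{Integrating out the gas}

For an integrable function $a\ge0$ on the torus let
\[
\Xi(a):=\sum_{m\ge0}\frac1{m!}\int e^{-H(x_1,\dots,x_m)}\prod_{i=1}^ma(x_i)\,dx .
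\]
This is increasing in $a$. Since $V\ge0$, we also have $\Xi(a+a')\le\Xi(a)e^{\|a'\|_1}$ for $a'\ge0$. Together these facts give
\begin{equation}
\label{eq:Xi}
|\log\Xi(a)-\log\Xi(a')|\le\|a-a'\|_1 .
\end{equation}

Under $\hat\nu$ and given $u$, the gas has the Gibbs law with activity
\[
a_u(x):=z\,\mathbf 1_{\Omega_u}(x)\exp\Bigl(-\sum_{p,\alpha}V(x-Y_{p\alpha})\Bigr).
\]
With $\Psi(u):=\log\Xi(a_u)$, the law of $u$ has density proportional to $\exp\bigl(-\frac12\langle u,Au\rangle+\Psi(u)\bigr)$ on $\cU_\delta$. Both terms in the exponent are unchanged if a constant vector is added to $u$, and from now on we work modulo such constants.

We claim that on $\cU_\delta$
\begin{equation}
\label{eq:Lip}
|\Psi(u)-\Psi(u')|\le C_1\|u-u'\|_*,\qquad \|v\|_*:=\inf_{y\in\R^d}\sum_{p}\max_\alpha|v_{p\alpha}-y| ,
\end{equation}
with $C_1$ independent of $k$ and $L$. To see this, move from $u$ to $u'$ along a segment and use~\eqref{eq:Xi}. The set $\Omega_u$ changes only on the region swept by the spheres $|x-Y_{p1}|=\sqrt d$, which has volume at most $C\sum_p|u_{p1}-u'_{p1}|$. For the exponential factor in $a_u$ it suffices, because $V\ge0$, to show that for each $p$
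\begin{equation}
\label{eq:force}
\int\sum_\alpha|\nabla V(x-Y_{p\alpha})|\;e^{-U_p(x)}\,dx\le C,\qquad U_p(x):=\sum_\alpha V(x-Y_{p\alpha}).
\end{equation}

Choose $\delta_0\in(0,1)$ such that $V$ is non-increasing for $|x|\ge r_0-\delta_0$, and take $\delta\le\delta_0/8$. We use polar coordinates centred at $Y_{p1}$. For $r\le r_0-\delta_0/2$ we have $U_p\ge ck$, so the integrand is at most $Cke^{-ck}\le C$. For $r\ge r_0+1$ the integrand vanishes. In between, each vector $x-Y_{p\alpha}$ has length at least $r_0-\delta_0$ and is nearly radial, so that
\[
|\nabla V(x-Y_{p\alpha})|\le-2\,\partial_rV(x-Y_{p\alpha}).
\]
The integrand is then at most $2\,\partial_re^{-U_p}$, whose integral along a ray is at most $2$. This proves~\eqref{eq:force} and hence~\eqref{eq:Lip}.

\subsection{The strain of the membrane}

Extend $\Psi$ to all $u$, keeping the Lipschitz bound~\eqref{eq:Lip}. Let $\mu$ be the probability measure with density proportional to $\exp(-\frac12\langle u,Au\rangle+\Psi(u))$ on the whole space, modulo constants. The law of $u$ under $\hat\nu$ is $\mu$ conditioned on $\cU_\delta$.

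Consider a linear functional $\xi(u)=\langle Ag,u\rangle$. The substitution $u\mapsto u+\theta g$ and~\eqref{eq:Lip} give, for $\theta>0$,
\[
\int e^{\theta\xi}\,d\mu\le\exp\Bigl(\frac{\theta^2}2\,\xi(g)+C_1\theta\|g\|_*\Bigr).
\]
Therefore, for all $\e>0$,
\begin{equation}
\label{eq:tail}
\mu\bigl(|\xi|>C_1\|g\|_*+\e\bigr)\le2\exp\bigl(-\e^2/2\xi(g)\bigr).
\end{equation}
To apply this we need a gradient estimate for the graph Laplacian $\Delta_G$, which is proved in the appendix.

\begin{lemma}
\label{lem:green}
If $p\sim q$, the solution with mean zero of $-\Delta_Gg_0=\delta_p-\delta_q$ satisfies $\sum_{x\in G}|g_0(x)|\le CL$.
\end{lemma}

Let $\bar u_p$ be the mean of $u_{p\alpha}$ over $\alpha$. By~\eqref{def:A},
\[
\langle u,Au\rangle=\gamma k^2\sum_{p\sim q}|\bar u_p-\bar u_q|^2+\gamma k\sum_p\deg(p)\sum_\alpha|u_{p\alpha}-\bar u_p|^2 .
\]
We use~\eqref{eq:tail} for two kinds of functional.
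\begin{itemize}
\item Let $\xi$ be a component of $\bar u_p-\bar u_q$, with $p\sim q$. Then $g=g_0/\gamma k^2$ in that component, constant on each cluster. Lemma~\ref{lem:green} gives $\|g\|_*\le C/\kappa^2$. Moreover $\xi(g)\le1/\gamma k^2$, since the effective resistance across an edge is at most one.
\item Let $\xi$ be a component of $u_{p\alpha}-\bar u_p$. Then $g$ is supported on the cluster $p$, where it equals $(\delta_\alpha-1/k)/(\gamma k\deg p)$. Both $\|g\|_*$ and $\xi(g)$ are at most $1/\gamma k$.
\end{itemize}

Fix $\kappa$ so large that $C_1\|g\|_*<\delta/(12\sqrt d)$ in both cases. By~\eqref{eq:tail} and a union bound, all these functionals are less than $\delta/(6\sqrt d)$ in absolute value, except with $\mu$-probability $e^{-c\sqrt L}$. On that event $u\in\cU_{\delta/2}$. Conditioning on $\cU_\delta$ changes the estimate by at most a factor two, so (B1) has probability at most $e^{-c\sqrt L}$.

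\subsection{Conclusion}

The other three events are estimated conditionally on $u$. By~\eqref{eq:Xi}, the probability that a set $E$ contains a gas particle is at most $\int_Ea_u$. On the set described in (B2) we have $a_u\le ze^{-ck}$, because $r_0>\sqrt d+1$. So (B2) has probability at most $zL^de^{-ck}$.

Next, the expectation of $2^m$ is $\Xi(2a_u)/\Xi(a_u)\le e^{zL^d}$. Since $2\log2>1$, (B3) has probability at most $e^{-cL^d}$.

Finally, divide a cube as in (B4) into $\ell^d$ boxes of side $b$. On these boxes $a_u=z$. A particle in the central unit cube of a box does not interact with anything outside the box. Given all particles outside the box, the box is therefore non-empty with probability at least $z/(1+z)=\zeta$. The number of non-empty boxes dominates a binomial variable with parameters $\ell^d$ and $\zeta$. Summing over the $L^d$ possible cubes, we find that (B4) has probability at most $L^de^{-c\ell^d}$. This proves Lemma~\ref{lem:membrane}.
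\qed

\section{The wall on the sphere}
\label{sec:sphere}

In this section we prove Lemma~\ref{lem:sphere}. The wall consists of a row of spheres on the equator, squeezed between two chains that run along parallels.

\subsection{The packing}

Put $r:=1$ if $d=2$ and $r:=\sqrt3/2$ if $d=3$. For $j\in\Z/n\Z$, let $b_j$ be the point of the equator at longitude $(2j+1)\pi/n$. Let $a_j^\pm$ be the points at longitude $2j\pi/n$ and latitude $\pm\vartheta$.

The ratio $\dist(a_j^+,b_j)/\dist(a_j^+,a_{j+1}^+)$ does not depend on the radius. It equals $\frac12$ at $\vartheta=0$ and exceeds $1$ at $\vartheta=4\pi/n$. We choose $\vartheta$ in between so that the ratio equals $r$, and then the radius $L$ so that $\dist(a_j^+,a_{j+1}^+)=1$. As $n\to\infty$,
\[
2\pi L/n=1+O(n^{-2}),\qquad L\vartheta\to\sqrt{r^2-1/4}.
\]

For $d=2$ these $3n$ points are the centres. For $d=3$ the centres are $(a_j^\pm,k)$ and $(b_j,k+\frac12)$ with $k\in\Z/n\Z$. The contacts are of three kinds:
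\begin{itemize}
\item between consecutive spheres of a chain, at $a_j^\pm$ and $a_{j+1}^\pm$;
\item between a sphere at $b_j$ and the nearest spheres at $a_j^\pm$ and $a_{j+1}^\pm$;
\item for $d=3$, between vertical neighbours.
\end{itemize}
There are no overlaps. Indeed $\dist(b_j,b_{j+1})>1$ because the equator is longer than the parallels, and all remaining distances are at least $\sqrt2-o(1)$. Each point of the equator is within $1/\sqrt2+o(1)$ of a centre.

\subsection{Positive stress}

The geodesics from $a_j^+$ to $a_{j\pm1}^+$ leave the parallel on its polar side, at an angle $\chi$ with $\tan\chi=\sin\vartheta\tan(\pi/n)$. If the chain contacts carry force one, each sphere of a chain is thus pushed towards the equator with force $2\sin\chi$, which is of order $n^{-2}$.

The contacts of the second kind push it towards the pole. Give all of them the same force, of order $n^{-2}$, chosen to cancel this push. Give the vertical contacts force one. All other components of the total forces vanish by symmetry. So $\sR^{\mathsf T}\omega=0$, and (J2) holds with $w=cn^{-2}$.

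\subsection{Rigidity}

We write $\approx$ for equality up to an error $n^C\|\sR u\|$. This relation survives sums of polynomially many terms and division by numbers larger than $n^{-C}$.

First let $d=2$, and regard the sphere as a subset of $\R^3$. The triangles $(a_j^\pm,a_{j+1}^\pm,b_j)$ are uniformly non-degenerate, and their sides are contacts. On each of them we therefore have $u(x)\approx\Omega_j^\pm\times x$ for some $\Omega^\pm_j\in\R^3$. Two triangles that share a vertex have nearly the same velocity there, so there are scalars $\alpha_j^\pm$ and $\beta_j$ with
\[
\Omega_{j+1}^\pm-\Omega_j^\pm\approx\alpha_j^\pm a_{j+1}^\pm,\qquad \Omega_j^+-\Omega_j^-\approx\beta_jb_j .
\]
Hence
\begin{equation}
\label{eq:hinge}
\beta_{j+1}b_{j+1}-\beta_jb_j\approx\alpha_j^+a_{j+1}^+-\alpha_j^-a_{j+1}^- .
\end{equation}

Take the component of~\eqref{eq:hinge} along the eastward unit vector at the longitude of $a_{j+1}^\pm$. The right-hand side vanishes, while $b_{j+1}$ and $b_j$ have components $\pm L\sin(\pi/n)$. So $\beta_{j+1}\approx-\beta_j$, and since $n$ is odd, $\beta_j\approx0$. The angle between $a_{j+1}^+$ and $a_{j+1}^-$ is of order $1/n$, so~\eqref{eq:hinge} now gives $\alpha_j^\pm\approx0$. All the vectors $\Omega_j^\pm$ nearly agree, which is (J1).

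Now let $d=3$. By the vertical contacts, the vertical component of $u$ is nearly constant on each column. Consider a column at some $a_j^\pm$ and an adjacent column at $b_j$ or $b_{j-1}$. Denote these constants by $W_a$ and $W_b$. Denote by $v_a$ and $v_b$ the components of $u$ along the geodesic of $S_L^2$ that runs from the first column to the second. The contacts between the two columns give
\[
r\bigl(v_b(k\pm\tfrac12)-v_a(k)\bigr)\pm\tfrac12(W_b-W_a)\approx0 .
\]
Summing over $k$ and comparing the two signs, we find $W_a\approx W_b$. Then $v_b(k\pm\frac12)\approx v_a(k)$, so $v_a$ and $v_b$ are nearly equal and nearly independent of $k$.

Each column has such contacts in two independent horizontal directions. So the horizontal part of $u$ is nearly independent of $k$, and it nearly preserves the sides of all the triangles considered above. The argument for $d=2$ shows that it is nearly a rotation, and the vertical part is nearly one constant. This proves (J1) and Lemma~\ref{lem:sphere}.
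\qed

\section{The walls in flat space}
\label{sec:torus}

In this section we prove Lemma~\ref{lem:torus}. We first build a grid of flat walls and show that it is rigid. We then use the freedom in the diameters to bend its chains.

\subsection{The flat grid}

Choose odd integers $n$ and $s+1$, both equal to $\sqrt L+O(1)$. After changing the unit of length by a factor $1+o(1)$ we may assume that $L=n(s+1)$. Fix a small $\sigma>0$, and choose an odd integer $n'$ such that
\[
h:=L/n'\in[\sqrt2-2\sigma,\sqrt2-\sigma].
\]
The grid has two kinds of spheres, with $k\in\Z/n'\Z$ in both cases.
\begin{itemize}
\item \emph{Chain spheres} have diameter one and centres $(x_1,x_2,kh)$, where $x_1,x_2\in\frac12+\Z$ and at least one of $x_1,x_2$ is congruent to $\pm\frac12$ modulo $s+1$.
\item \emph{Plugs} have diameter $\sqrt{2+h^2}-1$ and centres $(x_1,x_2,(k+\frac12)h)$, where $x_1,x_2\in\Z$ and at least one of $x_1,x_2$ is a multiple of $s+1$.
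\end{itemize}
The diameter of a plug lies in $(1-2\sigma,1-c\sigma)$, so it belongs to $I$ if $\sigma$ is small. There are $O(L^{5/2})$ spheres in all.

A \emph{chain} is a horizontal line of chain spheres along one of the two faces of a wall. A sphere that lies on two chains is a \emph{corner}. Let $E$ be the set consisting of the contacts along chains and of the eight contacts of each plug. The only other pairs that touch are the \emph{rungs}, which join two chain spheres, not corners, on opposite faces of a wall. All remaining pairs are separated by gaps of at least $c$.

Let $\Pi$ be the union of the planes on which $x_1$ or $x_2$ is congruent to $\frac12$ modulo $s+1$. Each point of $\Pi$ is within $\frac12\sqrt{1+h^2}<0.87$ of a centre.

\subsection{Rigidity}

Let $\sR_0$ be the matrix $\sR$ of the flat grid, restricted to the contacts in $E$. We now write $\approx$ for equality up to $L^C\|\sR_0u\|$.

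Consider the wall around $x_2=0$, and label its chain spheres by $(i,\pm,k)$, where $i=x_1$ and $\pm$ is the sign of $x_2$. The chain contacts give $u^1(i,\pm,k)\approx U_\pm(k)$, independently of $i$.

Opposite contacts of a plug are collinear. Adding their equations eliminates the plug and shows that the four diagonals of its cell are nearly preserved. For $\varsigma=\pm1$ and $\phi_\varsigma:=u^2+\varsigma hu^3$ this means
\begin{align}
\label{eq:diag1}
\phi_\varsigma(i+1,+,k+\varsigma)+U_+(k+\varsigma)&\approx\phi_\varsigma(i,-,k)+U_-(k),\\
\label{eq:diag2}
\phi_\varsigma(i,+,k+\varsigma)-U_+(k+\varsigma)&\approx\phi_\varsigma(i+1,-,k)-U_-(k).
\end{align}
Subtract these relations and sum over $i$ around the torus. The result is $U_+(k\pm1)\approx U_-(k)$. Since $n'$ is odd, $u^1$ is nearly constant on the chain spheres of the wall. In the same way, $u^2$ is nearly constant on the chain spheres of each perpendicular wall.

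Now~\eqref{eq:diag1} and~\eqref{eq:diag2} reduce to
\[
\phi_\varsigma(i\pm1,+,k+\varsigma)\approx\phi_\varsigma(i,-,k).
\]
So $\phi_\varsigma$ nearly has period two in $i$, and since $L$ is odd it is nearly independent of $i$. The same then holds for $u^2$ and $u^3$.

Our wall shares corners with a perpendicular wall, on which $u^2$ is nearly constant. Hence $u^2$ is nearly constant on our wall too. What is left of the last display is $u^3(i,+,k\pm1)\approx u^3(i,-,k)$, so $u^3$ is nearly constant as well.

The walls intersect, so $u$ is nearly one constant vector on all chain spheres. The contact directions of a plug span $\R^3$, so $u$ is nearly the same vector on the plugs. Thus there is $K\le L^C$, larger than the numbers of spheres and contacts, such that
\begin{equation}
\label{eq:flatrigid}
\min_{y\in\R^3}\|u-y\|\le\tfrac12K\|\sR_0u\| .
\end{equation}

\subsection{Bending the chains}

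Put $\e:=K^{-1}L^{-4}$ and $\tau:=\e s^2$. We deform the grid horizontally. The deformation keeps all periods, the reflections in the mid-planes of the walls, and the exchange of $x_1$ and $x_2$. It is therefore enough to describe it near the origin and along one stretch of one chain.

Give the corners diameter $1+\tau$, and move the four corners around the origin to $\frac12(1+\tau)(\pm1,\pm1)$. They still touch each other. Give all other chain spheres a common diameter $D$, to be determined.

Number the spheres on the face $x_2>0$ from one corner to the next by $i=0,\dots,s$, and place sphere $i$ at
\[
x_2=\tfrac12(1+\tau)-\e\,i(s-i).
\]
The increments of $x_2$ are $q_i:=-\e(s-2i-1)$ for $0\le i<s$. Choose the increments of $x_1$ so that consecutive spheres touch. They then add up to $(s-1)D+1+\tau+O(\e^2s^3)$. By continuity we can choose $D$ so that the period in $x_1$ is exactly $s+1$, and this gives
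\[
D=1-\frac{2\tau}{s-1}+O(\e^2s^2)<1 .
\]
All centres and diameters of chain spheres have changed by $O(\tau)$. The length of each rung is at least $1+\tau-\e s^2/2>1>D$, so the rungs no longer touch.

Each plug stays at its height and in the mid-plane of its wall. By symmetry, touching its eight neighbours amounts to two equations for two unknowns, namely its position along the wall and its diameter. In the flat grid the Jacobian of these equations has rows $(\pm c_0,-\frac12)$ with $c_0=(2+h^2)^{-1/2}$. It is invertible, so there is a solution within $O(\tau)$ of the old one. A plug between four corners keeps its centre, and only its diameter changes.

We have obtained a packing whose set of contacts is exactly $E$. Its matrix satisfies $\|\sR-\sR_0\|\le C\tau=o(1/K)$, so~\eqref{eq:flatrigid} implies (J1).

\subsection{Positive stress}

We assign the following forces:
\begin{itemize}
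\item $1-\e s$ to each contact between two corners;
\item $1$ to every other chain contact;
\item $\frac\e2\sqrt{2+h^2}$ to each contact of a plug.
\end{itemize}
We compute the total forces up to errors $O(\tau^2)$. To this precision, the contacts of the plugs have the same directions as in the flat grid, and the chain contact between spheres $i$ and $i+1$ has direction $(1,q_i)$. Vertical components cancel by symmetry, and the eight forces on a plug cancel.

A chain sphere with $0<i<s$ receives the force $(1,q_{i-1})-(1,q_i)=(0,-2\e)$ from its chain. It receives $(0,2\e)$ from its four plugs, so it is in equilibrium.

The corner at $\frac12(1+\tau)(1,1)$ receives
\begin{itemize}
\item $(-1,\e(s-1))+(\e(s-1),-1)$ from the two chains that leave it;
\item $(1-\e s)(1,1)$ from the two adjacent corners;
\item $\e(1,1)+\e(-1,1)+\e(1,-1)$ from its three pairs of plugs.
\end{itemize}
These also add up to zero. Therefore
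\[
\|\sR^{\mathsf T}\omega\|\le CL^{3/2}\tau^2\le CL^{7/2}\e^2\le\frac{\e}{4K},
\]
which is (J2) with $w=\e/2$. This proves Lemma~\ref{lem:torus}.
\qed

\appendix
\section{Proofs of Lemmas~\ref{lem:slope}, \ref{lem:trap} and~\ref{lem:green}}

\begin{proof}[Proof of Lemma~\ref{lem:slope}]
Suppose the statement is false. By compactness of $\cK$ there are densities $\rho_j$ with $\cS(\rho_j)\le C$ that converge weakly to some $\rho\in\cK$. Let $O=\Phi(Q)$ be the vacuum region of $\rho$.

By the Cauchy--Schwarz inequality, $\nabla P(\rho_j)$ is bounded in $L^1$. On $O$ we have $\rho_j\to0$ in measure, hence also $P(\rho_j)\to0$ in measure. The Poincar\'e inequality then shows that $P(\rho_j)$ is bounded in $W^{1,1}$. Along a subsequence it converges in $L^1$ and almost everywhere to a function $p$ that vanishes on $O$. In particular the functions $\rho_j\le P(\rho_j)/c$ are uniformly integrable.

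Put $p_*:=P(\rho_*/2)>0$. Where $P(\rho_j)<p_*$ we have $\rho_j<\rho_*/2$, so
\[
\int|\nabla\min(P(\rho_j),p_*)|^2\le\tfrac12\rho_*\,\cS(\rho_j).
\]
Thus $\min(p,p_*)\in H^1$. Almost everywhere on $\{p<p_*\}$ we have $\limsup\rho_j\le\rho_*/2$, and uniform integrability gives $\rho\le\rho_*/2$ there. This set therefore coincides with $O$ up to a null set. So $\min(p,p_*)$ equals $0$ on $O$ and $p_*$ elsewhere, which is impossible for a function in $H^1(\T^d)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trap}]
The deviation is continuous along a motion, so it is enough to show that it never equals $\varrho$. Suppose that it does. After applying a minimizing isometry, we can write the centres as $\exp_{X_p^*}(u_p)$, where $\|u\|=\varrho$ and $u$ is orthogonal to the trivial fields.

The length of a contact $e$ has changed by $(\sR u)_e+O(\varrho^2)$, with an absolute constant, and it cannot have decreased by more than $\varrho^2$. So $(\sR u)_e+C\varrho^2\ge0$ for every $e$. By (J2),
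\[
w\sum_e\bigl((\sR u)_e+C\varrho^2\bigr)\le\langle\sR^{\mathsf T}\omega,u\rangle+CK\varrho^2\le\frac{w\varrho}{2K}+CK\varrho^2 .
\]
It follows that $\|\sR u\|\le\sum_e|(\sR u)_e|\le\varrho/2K+2CK\varrho^2/w$. Now (J1) and $\varrho=w/K^3$ give
\[
\varrho\le K\|\sR u\|\le\frac\varrho2+\frac{2C}K\varrho ,
\]
which is false for $K>4C$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:green}]
By duality it suffices to show that $|v(p)-v(q)|\le CL\|\Delta_Gv\|_\infty$ for all functions $v$ on $G$ and all $p\sim q$.

We first prove such a bound on a product of cycles of length at most $2L$. We allow any generator $\mathcal G$ under which the coordinates move independently, each jumping to its two neighbours at equal rates between $1$ and $2$. The rate may depend on the value of that coordinate. Start two copies of the walk at adjacent points. Let the coordinate in which they differ run independently until the copies meet, and let the other coordinates move together.

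The lifted difference is a simple random walk with total jump rate at least $4$. It starts at $1$ and is stopped at $0$ or at the length of the cycle. The expected meeting time is therefore at most $L/2$, and Dynkin's formula gives
\[
|v(p)-v(q)|\le L\|\mathcal Gv\|_\infty .
\]

The map $(p_1,p_2,p_3,\dots)\mapsto(-p_1,-p_2,p_3,\dots)$ is an automorphism of $G$. Split $v$ into its even part $v^+$ and its odd part $v^-$ under this map. Each of them satisfies $\|\Delta_Gv^\pm\|_\infty\le\|\Delta_Gv\|_\infty$.

The odd part vanishes where two of the hyperplanes meet. On each hyperplane, $\Delta_Gv^-$ equals the ordinary Laplacian of the restriction of $v^-$, since both vanish at the intersections. The bound above applies.

The even part is determined by its restriction to $G\cap\partial(LQ)$, which is the product of a cycle of length $2L$ with $(\Z/L\Z)^{d-2}$. On this set $\Delta_Gv^+=\mathcal Gv^+$, where the first coordinate has rate $2$ at the four corners and all other rates are $1$. The bound applies again, and every edge of $G$ or its mirror image lies in this set. Adding the two estimates completes the proof.
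\end{proof}

\end{document}
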